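\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Shape-Independent Lower Bound for Schwinger Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitonic solutions of the quantum Vlasov equation give electric fields that create no scalar pairs at one longitudinal momentum. We determine how far these or any other pulse shapes can suppress the total yield. For a homogeneous, subcritical pulse of peak strength $E_0$, polarized in a fixed plane and with $|q\dot E|\le m^3$, we prove that the final pair density in scalar QED is at least $|qE_0|^{3/2}\exp(-Cm^2/|qE_0|)$, where $C$ is a universal constant. The bound is non-asymptotic and holds for every shape and duration. Its exponent is optimal up to the value of $C$. The proof writes the Green function as an average of one-soliton Green functions, with an error controlled by the created pairs.
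\end{abstract}

\maketitle

\section{Introduction}

A constant electric field creates pairs at a rate governed by $\exp(-\pi m^2/|qE|)$ \cite{schwinger}. For a pulse the outcome also depends on the shape, since amplitudes from different times interfere \cite{hadg,akkdun}. This has led to work on optimizing pulses and on designing their spectra \cite{optimal,inverse}.

For purely time-dependent fields the interference can be completely destructive. Kim and Schubert \cite{ks} derived an exact master equation for scalar QED and related it to the Korteweg-de Vries (KdV) equation. From the one-soliton solution they obtained a field that creates no pairs at a chosen longitudinal momentum, and they asked about the use of multi-solitons. The construction was extended to an infinite family \cite{kim,hks} and to spinor QED \cite{afgks}. Much less is known about the sum over all momenta. Vachaspati \cite{vachaspati} argued, by counting conditions, that a homogeneous background cannot leave every mode unexcited, but this gives no estimate of the yield. Worldline instantons show that time dependence tends to enhance pair creation \cite{dunsch}. That is a semiclassical result for given profiles. It leaves open the possibility that a tuned pulse reabsorbs almost all the pairs it has created.

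In this paper we exclude this possibility for scalar QED. We prove a lower bound of Schwinger form on the total final pair density, in terms of the peak field, for linearly or elliptically polarized pulses of arbitrary shape. We assume neither analyticity, nor adiabaticity, nor a net impulse. To our knowledge no such bound has been obtained before. We then apply it to the solitonic fields, and use the Sauter pulse to show that its form is optimal.

\section{The Master Equation and the Total Pair Density}

Let $a(t)=qA(t)$ take values in a fixed plane, and let $E=-\dot A$ [in units of $\hbar=c=1$]. We assume that $E$ is integrable and not identically zero, and that it has a bounded continuous derivative. We set
\begin{equation}
{\cal E}=\max_t|qE(t)|,\qquad {\cal E}'=\sup_t|q\dot E(t)| .
\end{equation}
With $k\in\mathbb R^2$ the momentum in the plane and $k_3$ the momentum normal to it, the modes obey
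\begin{equation}
\ddot\varphi+\omega^2\varphi=0,\qquad \omega^2=(k-a(t))^2+k_3^2+m^2 . \label{mode}
\end{equation}
Since $\dot\omega/\omega$ is integrable, there are solutions $\varphi_{\rm in}$ and $\varphi_{\rm out}$ that behave as $(2\omega)^{-1/2}\exp(-i\int_0^t\omega)$ for $t\to-\infty$ and $t\to+\infty$ respectively. Writing $\varphi_{\rm in}=\alpha\varphi_{\rm out}+\beta\varphi_{\rm out}^*$, the final occupation number is ${\cal N}=|\beta|^2=|\alpha|^2-1$. The pair density is
\begin{equation}
n=\int\frac{d^2k\,dk_3}{(2\pi)^3}\,{\cal N} .
\end{equation}
Any product $G$ of two solutions of Eq.~(\ref{mode}) satisfies
\begin{equation}
\dddot G+4\omega^2\dot G+4\omega\dot\omega\, G=0 . \label{master}
\end{equation}
For $G=|\varphi_{\rm in}|^2$ this is the third-order form of the master equation of Ref.~\cite{ks}. It is the Gelfand-Dikii equation \cite{geldik,hks,afgks}.

\medskip\noindent{\bf Theorem.} {\it There is an absolute constant $C$ such that every such field satisfies}
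\begin{equation}
n\ \ge\ {\cal E}^{3/2}\exp\Bigl\{-C\Bigl[\frac{m^2}{\cal E}+\ln^2\Bigl(e+\frac{{\cal E}'}{{\cal E}^{3/2}}\Bigr)\Bigr]\Bigr\}. \label{main}
\end{equation}

If ${\cal E}\le m^2$ and ${\cal E}'\le m^3$, the squared logarithm is at most a constant times $m^2/{\cal E}$. With a new absolute constant we then have
\begin{equation}
n\ \ge\ {\cal E}^{3/2}\,e^{-Cm^2/{\cal E}} . \label{sub}
\end{equation}

For the proof we choose units with ${\cal E}=1$ and put the maximum of $|E|$ at $t=0$. A shift of $k$ and a rotation give $a(0)=0$ and $\dot a(0)=e_1$. Let
\begin{equation}
M=\max\{m,\ \ln(e+{\cal E}'),\ M_0\},
\end{equation}
where $M_0$ is a large absolute constant. Then
\begin{equation}
|a(t)|\le|t|,\qquad |a_1(t)-t|\le\tfrac12e^Mt^2 , \label{lip}
\end{equation}
and it suffices to show that $n\ge e^{-CM^2}$. From now on $C$ denotes absolute constants that may change from line to line.

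\section{Soliton Formulation of the Master Equation}

Equation (\ref{mode}) reads $H_k\varphi=\lambda\varphi$, where
\begin{equation}
H_k=-\partial_t^2-(k-a)^2-M^2,\qquad \lambda=m^2+k_3^2-M^2 .
\end{equation}
The operator $H_k$ is self-adjoint and bounded below, and every $\lambda>0$ belongs to a physical mode. We use the diagonal Green function, which solves Eq.~(\ref{master}), and the heat kernel, both at $t=0$:
\begin{equation}
g(\lambda)=\langle0|(H_k-\lambda)^{-1}|0\rangle=\int\frac{d\rho(\lambda')}{\lambda'-\lambda},\qquad
Z_k(s)=\sqrt{4\pi s}\int e^{-s\lambda}d\rho(\lambda).
\end{equation}
The measure $\rho$ is positive. For $s>0$ the Feynman-Kac formula \cite{simon} gives
\begin{equation}
Z_k(s)=\Bigl\langle\exp\bigl(sM^2+s\,\overline{(k-a)^2}\,\bigr)\Bigr\rangle . \label{fk}
\end{equation}
The brackets average over Brownian loops $t_v$, $0\le v\le1$, with covariance $2sv(1-v')$ for $v\le v'$. The bar is the mean over $v$ along the loop. The excursion $R=\max_v|t_v|$ exceeds $r$ with probability at most $2e^{-r^2/s}$, so $\langle e^{\theta R^2}\rangle\le3$ for $\theta s\le\frac12$. Since $R^l\le\sqrt{l!}\,(2s)^{l/2}e^{R^2/4s}$, we get
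\begin{equation}
\langle R^le^{2sR^2}\rangle\le3\sqrt{l!}\,(2s)^{l/2},\qquad 0<s\le\tfrac14 . \label{mom}
\end{equation}
We abbreviate $\Omega=M^2+2k^2$ and $\sigma=\max({\rm Re}\,s,0)$. Equations (\ref{lip}), (\ref{fk}) and (\ref{mom}), with the positivity of $\rho$, give
\begin{equation}
|Z_k(s)|\le3(|s|/\sigma)^{1/2}e^{\sigma\Omega},\qquad 0<\sigma\le\tfrac14 . \label{Zbound}
\end{equation}

First, we relate $g$ to the created pairs through the function $\xi(\lambda)=\pi^{-1}\arg g(\lambda+i0)\in[0,1]$ of Gesztesy and Simon \cite{xi}. The Volterra series defining $\varphi_{\rm in}$ and $\varphi^*_{\rm out}$ converge locally uniformly for ${\rm Re}\,\lambda>0$, ${\rm Im}\,\lambda\ge0$. These two modes are therefore boundary values of the solutions that decay at $-\infty$ and $+\infty$. For $\lambda>0$ this gives
\begin{equation}
g(\lambda+i0)=\frac{i}{\alpha}\varphi^*_{\rm out}(0)\varphi_{\rm in}(0)
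=i|\varphi_{\rm out}(0)|^2+i\frac{\beta}{\alpha}\varphi^*_{\rm out}(0)^2 .
\end{equation}
Hence $\pi|\xi-\frac12|\le\arcsin|\beta/\alpha|\le\sqrt{\cal N}$. We use $d\lambda=2k_3dk_3$, $k_3\le M\sqrt{1+\lambda}$ and the Cauchy-Schwarz inequality to obtain
\begin{equation}
\epsilon_k:=\int_0^\infty\frac{|\xi-\frac12|}{1+\lambda}\,d\lambda,\qquad \int d^2k\,\epsilon_k^2\le CMn . \label{eps}
\end{equation}

Second, we remove the pairs from $g$. Suppose that $\epsilon_k\le1$. Since $2\sqrt{-\lambda}\,g\to1$ as $\lambda\to-\infty$, the exponential Herglotz representation \cite{xi} takes the form $2\sqrt{-\lambda}\,g=e^{\eta}\gamma$, with
\begin{equation}
\eta(\lambda)=\int_0^\infty\frac{\xi-\frac12}{\lambda'-\lambda}\,d\lambda',\qquad
\gamma(\lambda)=\exp\int_{-\infty}^0\frac{\xi\,d\lambda'}{\lambda'-\lambda}.
\end{equation}
The function $\gamma$ maps the upper half-plane into its closure. It is analytic off a compact part of $(-\infty,0]$ and tends to $1$ at infinity. Thus $\gamma=1+\int d\mu(\lambda')/(\lambda'-\lambda)$ with $\mu\ge0$. Its positivity for $\lambda>0$ forces $\int d\mu/|\lambda'|\le1$. Put $\lambda'=-\kappa^2$, and complete $d\mu/|\lambda'|$ to a probability measure $dP(\kappa)$ by an atom at $\kappa=0$. We find
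\begin{equation}
e^{-\eta}g=\int dP(\kappa)\,\frac{\sqrt{-\lambda}}{2(-\lambda-\kappa^2)} . \label{mix}
\end{equation}
The integrand is the Green function at the center of the one-soliton potential $-2\kappa^2/\cosh^2\kappa t$. Representations of this type for reflectionless operators go back to Marchenko (see Ref.~\cite{hmr}). The heat kernel belonging to Eq.~(\ref{mix}) is the entire function
\begin{equation}
Z_k^0(s)=\int dP(\kappa)\Bigl[1+2s\kappa^2\int_0^1dv\,e^{s\kappa^2(1-v^2)}\Bigr]. \label{Z0}
\end{equation}
If $\epsilon_k>1$ we set $Z^0_k=0$. In both cases
\begin{align}
|Z_k^0(s)|&\le C(1+|s|)\,\Omega\,e^{\sigma\Omega}, && {\rm Re}\,s\le\tfrac18, \label{Z0bound}\\
|Z_k(s)-Z_k^0(s)|&\le C\epsilon_k\,s^{-1}e^{\Omega/8}, && 0<s\le\tfrac18 . \label{Zerr}
\end{align}
For $\epsilon_k>1$ this follows from Eq.~(\ref{Zbound}), so let $\epsilon_k\le1$.

To prove Eq.~(\ref{Z0bound}), note that $\eta$ is real and analytic for $\lambda<0$, with $|\eta|\le1$ for $\lambda\le-1$. Equation (\ref{mix}) gives $\frac12\kappa\,dP=e^{-\eta}d\rho$ at $\lambda=-\kappa^2$. With $h=1/(8\Omega)$ and $\kappa\le h^{-1/2}e^{h\kappa^2}$, Eq.~(\ref{Zbound}) yields
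\begin{equation}
\int\kappa^2e^{\sigma\kappa^2}dP\le e^\sigma+Ch^{-1/2}\int e^{-(\sigma+h)\lambda}d\rho\le C\Omega e^{\sigma\Omega}.
\end{equation}
Inserting this in Eq.~(\ref{Z0}) gives Eq.~(\ref{Z0bound}).

To prove Eq.~(\ref{Zerr}), write $(Z_k-Z_k^0)/\sqrt{4\pi s}$ as the integral of $e^{-s\lambda}(1-e^{-\eta})g/2\pi i$ along a wedge enclosing the spectrum. Insert the spectral representation of $g$. For each $\lambda'$, put $\lambda_-=\min(\lambda',0)$ and $\lambda_+=\max(\lambda',0)$, and move the wedge to $\lambda=\lambda_--1+(1\pm i)v$, $v\ge0$. There $|\eta|\le\sqrt2\,\epsilon_k$ and $|\lambda'-\lambda|\ge(1+\lambda_+)/\sqrt2$. Therefore
\begin{equation}
|Z_k-Z_k^0|\le C\epsilon_ks^{-1/2}\int\frac{e^{-s\lambda_-}}{1+\lambda_+}\,d\rho(\lambda').
\end{equation}
The integrand is at most $e^{-\lambda'/8}+C\int_0^{1/8}e^{-s'\lambda'}ds'$, so Eq.~(\ref{Zbound}) bounds the integral by $Ce^{\Omega/8}$.

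\section{Two Auxiliary Estimates}

We need two facts from function theory. Their proofs use Bernstein's inequality for polynomials and the two-constants theorem for harmonic measure \cite{ransford}.

\medskip\noindent{\bf Lemma 1.} {\it Let $f=\sum c_d\zeta^d$ be analytic with $|f|\le1$ in the unit disc. Suppose that $|f(\zeta)|\le\zeta^p+\epsilon/\zeta$ for $0<\zeta\le\frac12$, where $p\ge1$ and $0<\epsilon\le1$. Put $r=\epsilon^{1/(p+1)}$. Then $|c_d|\le C^pr^{p-d}$ for $0\le d\le p$.}

\medskip
For $r>\frac12$ this follows from $|c_d|\le1$. Otherwise the Taylor polynomial of degree $\lfloor p\rfloor$ differs from $f$ by at most $2r^p$ on $|\zeta|\le r$. It is thus bounded by $5r^p$ on $[r/2,r]$. By Bernstein's inequality it is bounded by $5\cdot15^pr^p$ on $|\zeta|=r$, and Cauchy's estimate completes the proof.

\medskip\noindent{\bf Lemma 2.} {\it Let $f$ be analytic on the union of the unit disc and the closed left half-plane, and let $f_1$ be analytic in the right half of the disc. Let $B>0$, $\Lambda\ge0$ and $N\ge240B$. Suppose that}
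\begin{enumerate}
\item[(i)] {\it $|f|\le e^B$ in the disc, $|f_1|\le1$, and $|f-f_1|\le e^{-N}$ on $(0,1)$;}
\item[(ii)] {\it $|f|\le1$ on the imaginary axis for $|\zeta|\ge\frac14$;}
\item[(iii)] {\it $e^{\Lambda\zeta}f$ is bounded in the left half-plane.}
\end{enumerate}
{\it Then $|f(\zeta)|\le4\exp[C(\Lambda+B^2/N)|\zeta|]$ for $|\zeta|\le\frac18$.}

\medskip
Write $r=|\zeta|$. In the right half-plane let $\theta$ be the angular distance of $\zeta$ from the imaginary axis. In the disc slit along $[0,1)$, the harmonic measure of the circle is at most $2\sqrt r$. Since $|f|\le2$ on the slit, we have $|f|\le2e^{2B\sqrt r}$.

It follows that $\ln|(f-f_1)/3|-2\sqrt2B\,{\rm Re}\sqrt\zeta$ is nonpositive in the right half-disc and at most $-N$ on $(0,1)$. In the upper quarter-disc the harmonic measure of $(0,1)$ is $\frac2\pi[\theta+\arg(1-\zeta^2)]$, which is at least $\theta/5$ for $r\le\frac12$. The lower quarter-disc is treated in the same way. Hence
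\begin{equation}
|f|\le4\quad\text{for}\quad r\le\tfrac12,\quad\theta\ge\delta\sqrt r,\qquad\text{where}\quad\delta=15B/N\le\tfrac1{16}. \label{cusp}
\end{equation}

Let $D$ be the union of the left half-plane and the two cusps $0<r<\frac14$, $0\le\theta<\delta\sqrt r$. On its boundary $|f|\le4$, except on the two short arcs at $r=\frac14$, where $|f|\le e^B$. The domain $D$ lies in the half-plane ${\rm Re}\,\zeta<\delta$. Let $\chi$ be the harmonic measure, in that half-plane, of the two boundary intervals of length $2\delta$ centered at $\delta\pm i/4$. Then $\chi\ge\frac14$ on the arcs, and $\chi\le C\delta$ for $r=\frac18$. By (iii) the maximum principle applies in $D$, and it gives
\begin{equation}
\ln|f/4|\le\Lambda(\delta-{\rm Re}\,\zeta)+4B\chi .
\end{equation}
For $r=\frac18$ the right side is at most $C(\Lambda+B\delta)$.

Finally, put $-\zeta=re^{i\psi}$ and consider the harmonic function
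\begin{equation}
\phi={\rm Re}\,[-\zeta-(-\zeta)^{3/2}]=r\bigl(\cos\psi-\sqrt r\cos\tfrac32\psi\bigr).
\end{equation}
For $r\le\frac18$ and $|\psi|\le\frac\pi2+\delta\sqrt r$ it obeys $r^{3/2}/C\le\phi\le2r$. This is seen by treating separately the ranges of $|\psi|$ divided by $\frac\pi3$ and $\frac\pi2$. The maximum principle now gives $\ln|f/4|\le C(\Lambda+B\delta)\phi$ in $D\cap\{r\le\frac18\}$. Together with Eq.~(\ref{cusp}) this proves the lemma.

\section{Derivation of the Lower Bound}

We fix absolute constants in the following order: $r_0\le\frac1{32}$ small, then $L$, $K$ and $M_0$ large. The constants $C$ below do not depend on these choices. Put
\begin{equation}
X=KM,\qquad j=\lceil\sqrt X\,\rceil,\qquad \epsilon=e^{-LX^2}.
\end{equation}
We will derive a contradiction from the assumption
\begin{equation}
\int d^2k\,\epsilon_k^2\le\epsilon^2 . \label{assume}
\end{equation}
By Eq.~(\ref{eps}), this proves $n\ge e^{-2LK^2M^2}/(CM)$, and with it the theorem.

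Information from different momenta is combined in the Gaussian transform
\begin{equation}
W(s,y)=\frac{1-s}{\pi}\int d^2k\;e^{-(1-s)(k-ye_1)^2-sk^2}Z_k(s), \label{W}
\end{equation}
which is entire in $y$. For $0<s\le\frac18$ the $k$ integral can be done inside Eq.~(\ref{fk}):
\begin{equation}
W=e^{sM^2}\bigl\langle Ye^{-2sy\bar a_1}\bigr\rangle,\qquad
Y=\exp\Bigl(s\,\overline{a^2}+\frac{s^2\bar a^2}{1-s}\Bigr),\qquad 1\le Y\le e^{2sR^2}. \label{Wfk}
\end{equation}
The idea is as follows. At $y=ix/2s$ the average becomes a characteristic function, and for small $s$ it behaves like $\exp[s(M^2-x^2/12)]$. Without pairs it would continue to the left half-plane with at most polynomial growth, and these two properties conflict when $x\gg M$. To turn this into a proof we take a finite difference in $x$:
\begin{equation}
u(s)=4^{-j}\sum_{\nu=-j}^j(-1)^\nu\binom{2j}{j+\nu}\,W\Bigl(s,\frac{i\nu X}{2js}\Bigr). \label{u}
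\end{equation}
For real $s$ this equals
\begin{equation}
u(s)=e^{sM^2}\Bigl\langle Y\sin^{2j}\frac{X\bar a_1}{2j}\Bigr\rangle,\qquad 0\le u(s)\le3e^{sM^2}. \label{ufk}
\end{equation}
We define $W^0$ and $u^0$ in the same way, with $Z_k^0$ in place of $Z_k$. Then $u$ is analytic for $0<{\rm Re}\,s<\frac18$, and $u^0$ is analytic for ${\rm Re}\,s<\frac18$, $s\ne0$.

\subsection{Bounds for complex proper time}

Write $1/s=w_1+iw_2$ and $Q=|w_1|+w_1^2$. For $y=ix/2s$ with $x$ real, the exponential in Eq.~(\ref{W}) has modulus
\begin{equation}
\exp\Bigl[-\bigl(k+\tfrac12xw_2e_1\bigr)^2+\tfrac14x^2(w_1^2-w_1)\Bigr].
\end{equation}
For $\sigma>0$ we have $2\sigma k^2\le4\sigma(k+\frac12xw_2e_1)^2+x^2w_1$. Equations (\ref{Zbound}) and (\ref{Z0bound}) therefore give
\begin{align}
|u(s)|&\le C(|s|/\sigma)^{1/2}e^{\sigma M^2+X^2Q}, && |s|\le\tfrac18,\ \sigma>0, \label{u1}\\
|u^0(s)|&\le C|1-s|^2X^2(1+|s|^{-2})\,e^{\sigma M^2+X^2Q}, && {\rm Re}\,s\le\tfrac18 . \label{u2}
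\end{align}
The first of these can be improved to
\begin{equation}
|u(s)|\le CX\sigma^{-1/2}\exp\bigl[(M^2+CX^2|s|)\sigma\bigr],\qquad |s|\le\tfrac1{16},\ \sigma>0. \label{u3}
\end{equation}
For $w_1\le X^{-2}$ this is contained in Eq.~(\ref{u1}). In the region $w_1>X^{-2}$, $|s|<\frac18$, ${\rm Im}\,s>0$, consider $U=X^{-1}s^{1/2}e^{-sM^2}u$. By Eqs.~(\ref{ufk}) and (\ref{u1}), $|U|\le C$ on the real axis and on the circle $w_1=X^{-2}$, while $|U|\le Ce^{72X^2}$ on the arc $|s|=\frac18$. For $|s|\le\frac1{16}$, the harmonic measure of that arc in the quarter-disc is at most $C|s|\sigma$. This gives Eq.~(\ref{u3}), provided that $U$ is bounded near $s=0$. The case ${\rm Im}\,s<0$ is identical.

For the boundedness we need no uniformity in the field. We have
\begin{equation}
e^{-s(M^2+k^2)}Z_k(s)=\sqrt{4\pi s}\,\langle0|e^{s\partial_t^2+V}|0\rangle,\qquad V=s(a^2-2k\cdot a),
\end{equation}
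and $V$ is a bounded function. In the Dyson series in $V$, the two outer factors have norms $\|e^{vs\partial_t^2}|0\rangle\|=(8\pi v\sigma)^{-1/4}$, and the inner semigroups are contractions. The series is thus entire in $k$ and bounded by $C(|s|/\sigma)^{1/2}e^{2\|V\|_\infty}$. We may shift $k\to k+ye_1$ in Eq.~(\ref{W}). As $|sy|\le X/2$, it follows that $|u|$ is at most a field-dependent constant times $(|s|/\sigma)^{1/2}$. Hence $U$ is bounded.

\subsection{Removal of the singularity at $s=0$}

Expand $W=\sum W_l(s)y^l$ and $W^0=\sum W_l^0(s)y^l$. Equations (\ref{mom}) and (\ref{Wfk}) give
\begin{equation}
|W_l(s)|\le3e^{sM^2}(2s)^{3l/2}/\sqrt{l!}\,,\qquad 0<s\le\tfrac18 .
\end{equation}
By Eq.~(\ref{Z0bound}), $|W^0|\le Ce^{M^2+C|y|^2}$ for $|s|\le\frac18$. By Eqs.~(\ref{Zerr}) and (\ref{assume}), $|W-W^0|\le C\epsilon s^{-1}e^{M^2+C|y|^2}$ for $0<s\le\frac18$. We apply Cauchy's estimate on $|y|^2=l$. For $l\ge2$, put
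\begin{equation}
F_l(\zeta)=C_0^{-l}e^{-M^2}\sqrt{l!}\;W_l(\zeta/8),
\end{equation}
and define $F_l^0$ likewise. For a suitable absolute $C_0$ we then have $|F_l^0|\le1$ in the unit disc, and
\begin{equation}
|F_l|\le\zeta^{3l/2},\qquad |F_l-F_l^0|\le\epsilon/\zeta,\qquad 0<\zeta\le1 .
\end{equation}
Lemma 1 applies to $F_l^0$ with $p=3l/2$. Here $r^{l/2}=\epsilon^{l/(3l+2)}\le\epsilon^{1/4}$. Let $T_l$ be the sum of the Taylor terms of $F_l^0$ of order less than $l$. Then
\begin{align}
|T_l(\zeta)|&\le C^l\epsilon^{1/4}\max(1,|\zeta|^l), && \zeta\in\mathbb C, \label{T1}\\
|F_l-F_l^0+T_l|&\le C^l\epsilon^{1/4}\zeta^l, && 0<\zeta\le\tfrac12 . \label{T2}
\end{align}
The first line is immediate from the lemma. For the second, if $\zeta\ge r$, then $F_l-F_l^0$ and $T_l$ are each bounded by $C^lr^{l/2}\zeta^l$. If $\zeta\le r$, the same holds for $F_l$ and $F_l^0-T_l$. In the latter we use the lemma for orders up to $p$, and $|c_d|\le1$ for the higher orders.

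The finite difference (\ref{u}) annihilates polynomials of degree less than $2j$. Thus
\begin{equation}
u^0=\sum_{l\ge2j}b_l\,(i/2s)^lW_l^0(s),\qquad |b_l|\le X^l,
\end{equation}
and the same formula holds for $u$ with $W_l$. The terms $T_l$ make up the principal part $\Pi$ of the Laurent series of $u^0$ at $s=0$. The difference $\tilde u=u^0-\Pi$ is analytic in the whole half-plane ${\rm Re}\,s<\frac18$. We sum over $l$ using $\sum x^l/\sqrt{l!}\le2e^{x^2}$, Eqs.~(\ref{T1}) and (\ref{T2}), and $|F_l^0-T_l|\le2|\zeta|^l$ for $|\zeta|\le\frac12$. The result is
\begin{align}
|\tilde u(s)|&\le e^{CX^2}, && |s|\le\tfrac1{16}, \label{t1}\\
|u(s)-\tilde u(s)|&\le\epsilon^{1/4}e^{CX^2}, && 0<s\le\tfrac1{16}, \label{t2}\\
|\Pi(s)|&\le\epsilon^{1/4}e^{CX^2(1+|s|^{-2})}, && s\ne0 . \label{t3}
\end{align}

\subsection{An upper bound on the growth}

Put $s=X^{-4}+r_0\zeta$ and $\Lambda=r_0(M^2+Cr_0X^2)$. We apply Lemma 2 to
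\begin{equation}
f=\frac{e^{-\Lambda\zeta}\,\tilde u(s)}{X^4(1-s)^2},\qquad f_1=\frac{e^{-\Lambda\zeta}\,u(s)}{X^4(1-s)^2}.
\end{equation}
For large $X$, Eq.~(\ref{u3}) gives $|f_1|\le1$. Equations (\ref{t1}) and (\ref{t2}) give the rest of (i), with $B=CX^2$ and $N=LX^2/8$, once $L$ is large.

On the part of the imaginary $\zeta$ axis that occurs in (ii), we have $|s|\ge r_0/4$ and $0\le w_1\le16/(r_0^2X^4)$. So $X^2Q\le1$ there for large $X$. If $L\ge C/r_0^2$, then also $|\Pi|\le1$ by Eq.~(\ref{t3}). Now (ii) follows from Eq.~(\ref{u2}). Condition (iii) follows from Eqs.~(\ref{u2}), (\ref{t1}) and (\ref{t3}).

The lemma yields, for $|s|\le r_0/16$,
\begin{equation}
|\tilde u(s)|\le X^5e^{S|s|},\qquad S=CX^2\Bigl(\frac1{K^2}+r_0+\frac1{r_0L}\Bigr). \label{growth}
\end{equation}
We choose $r_0$, $L$ and $K$ so that $S\le X^2/200$. Let $c_j$ be the coefficient of $s^j$ in $\tilde u$. The circle $|s|=200j/X^2$ lies in the allowed disc for large $X$, and Cauchy's estimate on it gives
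\begin{equation}
|c_j|\le X^5\Bigl(\frac{eX^2}{200j}\Bigr)^j\le X^5\Bigl(\frac{X^2}{73j}\Bigr)^j . \label{upper}
\end{equation}

\subsection{The same coefficient from the peak field}

For small $s$ the loops in Eq.~(\ref{ufk}) probe the field only near its maximum. The mean $\bar t$ is Gaussian with variance $s/6$, so
\begin{equation}
\Bigl\langle\Bigl(\frac{X\bar t}{2j}\Bigr)^{2j}\Bigr\rangle=\Gamma s^j,\qquad
\Gamma=\frac{(2j)!}{j!}\Bigl(\frac{X^2}{48j^2}\Bigr)^j,\qquad
\Bigl(\frac{X^2}{48j}\Bigr)^j\le\Gamma\le X^{2j}. \label{Gamma}
\end{equation}
By Eq.~(\ref{lip}), the quantities $\sin(X\bar a_1/2j)$ and $X\bar t/2j$ are both at most $XR$ in modulus, and they differ by at most $X^2e^XR^2$. For $s\le X^{-2}$ we also have $0\le e^{sM^2}Y-1\le Cs(M^2+R^2)e^{2sR^2}$. We average with Eq.~(\ref{mom}), and note that $X^{Cj}\le e^X$ for large $X$. This gives
\begin{equation}
|u(s)-\Gamma s^j|\le e^{2X}s^{j+1/2},\qquad 0<s\le X^{-2}. \label{small}
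\end{equation}

Now consider $e^{-3X}[\tilde u(s)-\Gamma s^j]$ as a function of $\zeta=X^2s$. By Eq.~(\ref{growth}) it is bounded by $1$ in the unit disc. By Eqs.~(\ref{t2}) and (\ref{small}) it is bounded by $\zeta^{j+1/2}+e^{-X^2}$ on $(0,\frac12]$. Lemma 1 with $p=j+\frac12$ gives, for large $X$,
\begin{equation}
|c_j-\Gamma|\le e^{3X}(CX^2)^{j+1}\exp\Bigl(-\frac{X^2}{2j+3}\Bigr)\le1 .
\end{equation}
Hence $|c_j|\ge\Gamma/2$. Comparing Eqs.~(\ref{upper}) and (\ref{Gamma}), we find $(73/48)^j\le2X^5$. Since $j\ge\sqrt X$, this is false once $M_0$ is large. Assumption (\ref{assume}) therefore fails, and Eq.~(\ref{main}) is proved.

\section{Exactly Solvable Cases}

We now compare the bound with two solvable families.

First, take the solitonic potentials \cite{ks,kim,afgks}
\begin{equation}
qA(t)=-\frac{\sqrt{p(p+1)}\,\kappa}{\cosh\kappa t},\qquad p=1,2,\ldots
\end{equation}
They create no pairs anywhere in the momentum plane $k_\parallel=0$. Here ${\cal E}=\frac12\sqrt{p(p+1)}\,\kappa^2$ and ${\cal E}'=2\kappa{\cal E}$, so that ${\cal E}'/{\cal E}^{3/2}<3$. Equation (\ref{main}) gives
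\begin{equation}
n\ge{\cal E}^{3/2}\exp[-C(1+m^2/{\cal E})],
\end{equation}
uniformly in $p$ and $\kappa$. More generally, let $-U(t)$ be any multi-soliton potential \cite{kaymoses}. For $\tilde k\ne0$, the potential $qA=\tilde k-(\tilde k^2+U)^{1/2}$ empties the plane $k_\parallel=\tilde k$. Adding solitons supplies arbitrarily many free parameters, but no choice of them takes the total yield below Eq.~(\ref{main}).

Second, take the Sauter pulse $qE={\cal E}/\cosh^2(t/T)$, whose exact spectrum is known \cite{narnik,gavgit}. For ${\cal E}/m^2\to0$ at fixed $\gamma_K=m/({\cal E}T)$, it gives
\begin{equation}
\ln\frac{n}{{\cal E}^{3/2}}=-(1+o(1))\,\frac{2\pi}{1+\sqrt{1+\gamma_K^2}}\,\frac{m^2}{\cal E}.
\end{equation}
The exponent in Eq.~(\ref{sub}) therefore cannot be replaced by one of smaller order than $m^2/{\cal E}$. Letting $\gamma_K\to0$ shows that $C\ge\pi$. For $T\to0$ at fixed ${\cal E}$, the same spectrum gives $n=O({\cal E}^2T)$. Some dependence on the rate of change of the field, as in Eq.~(\ref{main}), is thus unavoidable.

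\section{Discussion and Conclusions}

Our main result is the inequality (\ref{main}), with its subcritical form (\ref{sub}). The solitonic solutions of the master equation show that pair creation can be undone exactly at selected momenta. The inequality shows that the total yield cannot be undone. Once the field has reached the strength ${\cal E}$, no earlier preparation and no later correction within our class of pulses reduces the yield below an exponential of Schwinger type.

In particular, every nonzero field in this class creates pairs. This proves, for these fields, the statement argued in Ref.~\cite{vachaspati} and expected in Ref.~\cite{afgks}. The proof uses only modes with $m^2+k_3^2\ge M^2$. For any $\mu\ge m$, the pairs with $m^2+k_3^2\ge\mu^2$ therefore obey Eq.~(\ref{main}) by themselves, with $m$ replaced by $\mu$. The spectrum always extends to arbitrarily large transverse momenta.

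We have not determined the best constant in Eq.~(\ref{sub}), and our estimates would give a value far above $\pi$. Whether $\pi$ is the asymptotically optimal value, uniformly over all shapes, remains open. The field has also been treated as external, without back-reaction.

Finally, the argument relies on the self-adjointness of $H_k$ and on a momentum component that enters only as its spectral parameter. The first property fails for the second-order mode equation of spinor QED. The second fails for fields that do not stay in a plane. We make no claim for these two cases.

\end{document}
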